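\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\IEEEQED}{\IEEEQEDopen}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Division algebra codes attain the reliability function of MIMO fading channels up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
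\maketitle

\begin{abstract}
This paper concerns the best possible error exponent of the coherent multi-antenna Rayleigh channel at rates below the critical rate.
For short coherence times the distance between the classical upper and lower bounds is unbounded as the signal-to-noise ratio grows.
We determine the exponent up to an additive constant, uniformly in the rate and in the signal-to-noise ratio, whenever the coherence time is at least the number of transmit antennas, and also under fast fading.
The codes come from division algebras over class field towers, and the converses from a pigeonhole argument.
As a consequence, Gallager's expurgated bound is not tight for the fast Rayleigh channel with more receive than transmit antennas. It misses the true exponent by an unbounded amount, whatever input distribution or multi-letter extension is used.
\end{abstract}

\section{Introduction}
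The reliability function $E(R)$ of a channel is the best exponential rate of decay of the error probability among codes of rate $R$. It is known above the critical rate, where the random coding and sphere-packing bounds meet \cite{Gal,SGB}. At lower rates its determination is a long-standing problem, and the standard lower bound is Gallager's expurgated exponent. For the multiple-input multiple-output (MIMO) Rayleigh channel, random coding exponents were evaluated in \cite{Tel,ShinWin}. When the coherence time is short, the classical bounds drift apart as the signal-to-noise ratio $P$ increases.

Here we close this gap up to a constant. Consider $m$ transmit antennas, $n$ receive antennas and coherence time $T$, and put $L=\log P$. For $T\geq m$ we prove that
\[
E(R)=L\,d(R/L)-\log\bigl(1+\dist(R,L\ZZ)\bigr)+O(1),
\]
where $d$ is the diversity-multiplexing tradeoff (DMT) curve of Zheng and Tse \cite{ZT}. For $T=1$ and $m\leq n$ we prove that
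\[
E(R)=n\Bigl(L-\frac Rm\Bigr)-\log\bigl(1+\min(R,mL-R)\bigr)+O(1).
\]
The error terms depend on neither $R$ nor $P$. If $m<n$, the second expression exceeds the expurgated bound by as much as $(n/m-1)\log\log P-O(1)$. Algebraic codes were known to beat expurgation on some discrete channels, namely symmetric channels with large alphabets \cite{KTV} and typewriter channels \cite{DP}. We are not aware of such a result for a fading channel.

The main tool is due to Luzzi and Vehkalahti \cite{LV}. They placed the center of a division algebra in a tower of number fields with bounded root discriminant, and obtained lattices whose minimum determinant costs only a constant per fading block. They used this to approach capacity. We use it to control all atypical channel sequences at once, which is what an error exponent requires. The principle that a growing gain at each place overcomes the constant loss of a tower also underlies the recent counterexamples in \cite{Unit,BSSZ,MT}.

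The closest earlier results concern other limits. For a \emph{fixed} number of blocks and $P\to\infty$, division algebra codes are known to reach the DMT \cite{EKPKL,YB,Lu}, and this was explained by approximate universality in \cite{TV}. The constants in those papers depend on the number of blocks, so they do not give an error exponent. Constant gaps to capacity were obtained in \cite{OE,LV,LV17}. We borrow the deletion of rows from \cite{EKPKL} and the regularized determinant inequality from \cite{OE,LV17}.

Our results are not exact formulas, and the constants are large. The coherence times with $\max(1,m-n)<T<m$ remain open; there are no such $T$ when $m\leq2$.

\section{Preliminaries}

\subsection{Channel model}
A codeword is a sequence $X=(X_1,\dots,X_k)$ of matrices in $M_{m\times T}(\C)$, and the receiver observes
\[
Y_i=H_iX_i+W_i,\qquad 1\leq i\leq k,
\]
together with the matrices $H_i\in M_{n\times m}(\C)$. All entries of the $H_i$ and $W_i$ are independent standard complex Gaussians. The transmitter does not know the $H_i$.

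Logarithms are natural and $\norm{\cdot}$ is the Frobenius norm. A \emph{code of rate $R$} is a list of $M\geq e^{kTR}$ codewords, each with $\norm{X}^2\leq kTP$. We write $P_e$ for its average error probability and $P_e(H)$ for the same quantity given $H=(H_1,\dots,H_k)$. For a difference $\Delta$ of two codewords we put $\norm{H\Delta}^2=\sum_i\norm{H_i\Delta_i}^2$.

Throughout, $P\geq e$, $L=\log P$ and $q=\min(m,n)$. The letters $C$ and $c$ denote positive constants that depend only on $(m,n,T)$ and may change from line to line. The same convention applies to $O(1)$.

\subsection{Error exponents}
\begin{definition}
Let $P_e^*(k,R)$ be the infimum of $P_e$ over all codes of rate $R>0$ with $k$ blocks and all decoders. We denote by $E^-(R)$ and $E^+(R)$ the lower and upper limits of $-\frac1k\log P_e^*(k,R)$ as $k\to\infty$.
\end{definition}

For a matrix $A$ with $m$ columns let
\[
I_P(A)=\log\det(I+PA^\dagger A),
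\]
and for $\rho\geq0$ let
\[
\mathcal E(\rho)=-\log\EE\bigl[e^{-\rho I_P(H_1)}\bigr].
\]
Let $d$ be the piecewise linear function on $[0,q]$ with $d(j)=(m-j)(n-j)$ at the integers, and put
\[
a_i=d(i-1)-d(i)=m+n+1-2i,\qquad 1\leq i\leq q.
\]

\subsection{Two counting lemmas}
\begin{lemma}[{\cite{GL}}]\label{shift}
If $\Lambda$ is a full lattice in a Euclidean space and $B$ is a bounded measurable set, then some translate of $\Lambda$ has at least $\Vol(B)/\Vol(\Lambda)$ points in $B$.
\end{lemma}

The logarithmic terms in our formulas count the ways of spreading a given total fade over the blocks.

\begin{lemma}\label{profiles}
Let $0\leq v\leq L$, $u_0=\lfloor v\rfloor$ and $w=\min(u_0,\lfloor L\rfloor-u_0)$. Then
\[
2w+1\geq\tfrac12\bigl(1+\min(v,L-v)\bigr).
\]
The set $\mathcal U_k(v)$ of all $u\in\{0,\dots,\lfloor L\rfloor\}^k$ with $\sum_i u_i=ku_0$ has at least $(2w+1)^k/(2kw+1)$ elements.
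\end{lemma}
\begin{IEEEproof}
The first claim follows from $w\geq0$ and $w\geq\min(v,L-v)-1$. For the second, let each $u_i$ range over the integers in $[u_0-w,u_0+w]$. The sum takes $2kw+1$ values. Its distribution is symmetric and unimodal, so $ku_0$ is a most frequent value.
\end{IEEEproof}

\section{Finite codes from division algebras}
We need one result from number theory. It comes from maximal orders in division algebras of degree $t$ whose centers run through Martinet's $2$-class field tower of totally complex fields \cite{Martinet}. The root discriminant of this tower is $G\approx92.368$. For $t=1$ the order is the ring of integers.

\begin{theorem}[{\cite[Proposition IV.3]{LV}}]\label{tower}
Let $t\geq1$. For every large $k'$ of the form $5\cdot2^s$ there is a full lattice $\Lambda\subset M_t(\C)^{k'}$ such that
\[
\prod_{i=1}^{k'}\abs{\det X_i}\geq1\quad\text{for all nonzero }X\in\Lambda
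\]
and $\Vol(\Lambda)\leq6^{k't(t-1)}(G/2)^{t^2k'}\leq(3G)^{t^2k'}$.
\end{theorem}

We turn these lattices into finite sets for every large number of blocks. Put $\gamma_t=(\pi/(6Gt^2))^2$.

\begin{proposition}\label{codes}
For every large $k$ and every $\eta>0$ there is a set $S\subset M_t(\C)^k$ with $\abs{S}\geq(\gamma_t/\eta)^{t^2k}$, such that $\norm{X_i}\leq1$ for all $X\in S$ and all $i$, and
\[
\prod_{i=1}^k\abs{\det(X_i-X_i')}^2\geq\eta^{tk}\quad\text{for distinct }X,X'\in S.
\]
\end{proposition}
\begin{IEEEproof}
Choose $k'$ with $k\leq k'\leq2k$ and $\Lambda$ as in Theorem~\ref{tower}, and let $\alpha^2=4\eta$. Define $B\subset M_t(\C)^{k'}$ by $\norm{X_i}\leq1$ for $i\leq k$ and $\norm{X_i}\leq\alpha$ for $i>k$. The unit ball of $M_t(\C)$ has volume $\pi^{t^2}/(t^2)!\geq(\pi/t^2)^{t^2}$. By Lemma~\ref{shift}, some translate of $\alpha\Lambda$ meets $B$ in at least
\[
\alpha^{-2t^2k}\Bigl(\frac{\pi}{3Gt^2}\Bigr)^{t^2k'}\geq\Bigl(\frac{\gamma_t}{\eta}\Bigr)^{t^2k}
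\]
points. Let $\Delta$ be a difference of two distinct such points. For $i>k$ we have $\abs{\det\Delta_i}^2\leq(4\alpha^2)^t$, and hence
\[
\prod_{i\leq k}\abs{\det\Delta_i}^2\geq\frac{\alpha^{2tk'}}{(4\alpha^2)^{t(k'-k)}}\geq\eta^{tk}.
\]
In particular the projection to the first $k$ blocks is injective on these points. We take $S$ to be its image.
\end{IEEEproof}

\section{Error probability and outage}

\subsection{Achievability}
\begin{proposition}\label{achieve}
Let $T\geq m$ and $c_0=T\log(8/\gamma_T)$. For every large $k$ there is a code of rate $R$ that satisfies, for all $\rho\geq0$,
\[
-\tfrac1k\log P_e\geq\mathcal E(\rho)-\rho\bigl(R+c_0+q\log(1+2\rho)\bigr)-nT\log2 .
\]
\end{proposition}
\begin{IEEEproof}
Apply Proposition~\ref{codes} with $t=T$ and $\eta=\gamma_Te^{-R/T}$, and multiply the set by $\sqrt{TP}$. Transmit the first $m$ rows of each block. This is a code of rate $R$. Sending the first $m$ rows through $H_i$ is the same as sending the whole square matrix through $\tilde H_i=[H_i\ \ 0]\in M_{n\times T}(\C)$.

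Let $\Delta$ be a difference of two distinct elements of the scaled set. For $s>0$ put $\lambda=s/P$ and $J(s)=\frac1k\sum_iI_{P/s}(H_i)$. We apply the arithmetic-geometric mean inequality to the $kT$ eigenvalues of the matrices $\Delta_i^\dagger(\tilde H_i^\dagger\tilde H_i+\lambda I)\Delta_i$. This gives
\begin{align*}
\norm{\tilde H\Delta}^2+\lambda\norm{\Delta}^2
&\geq kT\lambda\,e^{J(s)/T}\prod_i\abs{\det\Delta_i}^{\frac{2}{kT}}\\
&\geq kT^2s\,\gamma_T\,e^{(J(s)-R)/T}.
\end{align*}
We also have $\lambda\norm{\Delta}^2\leq4kTs$. Therefore $J(s)\geq R+c_0$ implies $\norm{\tilde H\Delta}^2\geq4kTs$ for every such $\Delta$.

Now choose $s=1+\norm{W}^2/(kT)$. If $J(s)\geq R+c_0$, the noise is shorter than half the minimum distance of the received constellation, and maximum likelihood decoding succeeds. Since $I_{P/s}\geq I_P-q\log s$, an error can only occur when
\[
\frac1k\sum_iI_P(H_i)<R+c_0+q\log s .
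\]
The noise is independent of the fading, so the Chernoff bound yields
\[
P_e\leq e^{k\rho(R+c_0)-k\mathcal E(\rho)}\,\EE\bigl[s^{k\rho q}\bigr].
\]
With $\beta=1+2\rho$ we have $\log s\leq\log\beta+(s-1)/\beta$. As $q\leq T$, it follows that $s^{k\rho q}\leq\beta^{k\rho q}e^{\norm{W}^2/2}$. Finally, $\EE[e^{\norm{W}^2/2}]=2^{knT}$.
\end{IEEEproof}

\subsection{Converse}
In this subsection $T$ is arbitrary. We first quantize the codewords at the resolution of a given sequence of matrices.

\begin{lemma}\label{round}
Let $A_1,\dots,A_k$ be matrices with $m$ columns. There are a map $z$ from $M_{m\times T}(\C)^k$ to a countable set and a positive function $\phi$ on its range such that:
\begin{enumerate}[(a)]
\item if $z(X)=z(X')$, then $\norm{A_i(X_i-X_i')}^2\leq8mT$ for every $i$;
\item $\phi(z(X))\geq\exp(-\norm{X}^2/P)$;
\item $\sum_z\phi(z)\leq(1+\pi)^{kmT}\exp\bigl(T\sum_iI_P(A_i)\bigr)$.
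\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Write the columns of $X_i$ in an orthonormal eigenbasis of $A_i^\dagger A_i$. This gives $kmT$ coordinates $x_j$, each attached to a singular value $s_j\geq0$. Obtain $z_j\in\ZZ[\sqrt{-1}]$ by rounding the real and imaginary parts of $s_jx_j$ towards zero. Equal roundings give $s_j^2\abs{x_j-x_j'}^2\leq8$, which proves (a).

Let $\phi(z)=\exp(-\sum_j\abs{z_j}^2/(Ps_j^2))$, omitting the indices with $s_j=0$. Then (b) follows from $\abs{z_j}\leq s_j\abs{x_j}$. Part (c) follows from
\[
\Bigl(\sum_{a\in\ZZ}e^{-a^2/\sigma^2}\Bigr)^2\leq(1+\sqrt\pi\sigma)^2\leq(1+\pi)(1+\sigma^2),
\]
applied with $\sigma^2=Ps_j^2$.
\end{IEEEproof}

By a \emph{pairing} of a code with $M$ words we mean a family $\mathcal P$ of at least $M/4$ disjoint pairs of messages. Each pair is represented by the difference $\Delta$ of its codewords. Put $c_1=2+m\log(1+\pi)$.

\begin{lemma}\label{pairs}
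Consider any code of rate $R>0$ and any decoder.
\begin{enumerate}[(a)]
\item If $\frac1k\sum_iI_P(A_i)\leq R-c_1$, there is a pairing in which $\norm{A_i\Delta_i}^2\leq8mT$ for all pairs and all $i$.
\item For every pairing and every $H$,
\[
P_e(H)\geq\frac{1}{8\abs{\mathcal P}}\sum_{\Delta\in\mathcal P}e^{-\norm{H\Delta}^2/2}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Every codeword has $\phi(z(X))\geq e^{-kT}$. By Lemma~\ref{round}(c), the map $z$ takes at most $e^{kT(R-1)}\leq M/2$ values on the code. Pairing messages within each fiber leaves at most one message per fiber unpaired. This proves (a).

Let $Q$ be the Gaussian tail function. The error probabilities of the two messages in a pair add up to at least $2Q(\norm{H\Delta}/\sqrt2)$. From $(x+y)^2/2\leq x^2+y^2$ we get $Q(x)\geq e^{-x^2}/4$. Summing over the pairs proves (b).
\end{IEEEproof}

Taking $A_i=H_i$ gives a counterpart of Proposition~\ref{achieve}.

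\begin{corollary}\label{outage}
Every code of rate $R>0$ satisfies
\[
P_e\geq\tfrac18e^{-4kmT}\,\PP\Bigl\{\frac1k\sum_iI_P(H_i)\leq R-c_1\Bigr\}.
\]
\end{corollary}

\begin{remark}
The proofs of Proposition~\ref{achieve} and Corollary~\ref{outage} do not use the Rayleigh law. They hold for all independent and identically distributed fading, with one code serving every distribution.
\end{remark}

Bounded rates are handled by an arbitrary pairing, which exists because $M\geq2$. Let $\tau=\min(m,T)$. Then $\Delta_i$ has rank at most $\tau$, and $\norm{\Delta}^2\leq4kTP$. By concavity of the logarithm,
\begin{align}
\EE\bigl[e^{-\norm{H\Delta}^2/2}\bigr]&=\prod_i\det\bigl(I+\tfrac12\Delta_i\Delta_i^\dagger\bigr)^{-n}\label{gauss}\\
&\geq(1+2TP/\tau)^{-kn\tau}.\notag
\end{align}
Lemma~\ref{pairs}(b) therefore gives, for all $R>0$,
\begin{equation}\label{zero}
E^+(R)\leq n\min(m,T)\,L+C.
\end{equation}

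\section{The reliability function up to a constant}

\subsection{Coherence time at least $m$}
For $0\leq R\leq qL$ define
\[
F(R)=L\,d(R/L)-\log\bigl(1+\dist(R,L\ZZ)\bigr).
\]
This function is Lipschitz with constant $m+n$, and $F(0)=mnL$.

\begin{theorem}\label{main}
If $T\geq m$, then for all $P\geq e$ and $0<R\leq qL$,
\[
F(R)-C\leq E^-(R)\leq E^+(R)\leq F(R)+C.
\]
\end{theorem}

\begin{remark}
For $R>qL$ monotonicity gives $0\leq E^\pm(R)\leq C$. For $T\geq m+n$ the lower bound also follows from random coding; see \eqref{rc} below. The random coding exponent has slope at least $-T$, whereas the first segment of $d$ has slope $-(m+n-1)$. So for $T<m+n-1$ random coding falls short by a multiple of $\log P$ at low rates.
\end{remark}

The nonzero eigenvalues $\lambda_1\geq\dots\geq\lambda_q$ of $H_1^\dagger H_1$ have joint density proportional to \cite{Tel}
\begin{equation}\label{wishart}
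\prod_i\lambda_i^{\abs{m-n}}e^{-\lambda_i}\prod_{i<l}(\lambda_i-\lambda_l)^2 .
\end{equation}
This is at most $\prod_i\lambda_i^{a_i-1}e^{-\lambda_i}$. It is at least $c$ times that product wherever $\lambda_{i+1}\leq\lambda_i/e$ for all $i$.

\begin{lemma}\label{moments}
If $0\leq\rho\leq m+n$ and $\rho\notin\{a_1,\dots,a_q\}$, then
\[
\mathcal E(\rho)\geq\sum_{i=1}^q\Bigl(\min(\rho,a_i)L-\log\Bigl(1+\frac1{\abs{\rho-a_i}}\Bigr)\Bigr)-C.
\]
\end{lemma}
\begin{IEEEproof}
Use the upper bound for \eqref{wishart} and forget the ordering. We obtain a product of the integrals
\[
\int_0^\infty(1+P\lambda)^{-\rho}\lambda^{a_i-1}e^{-\lambda}\,d\lambda .
\]
For $\rho<a_i$ this integral is at most $P^{-\rho}\Gamma(a_i-\rho)$, and $\Gamma(x)\leq C(1+1/x)$ for $0<x\leq m+n$. For $\rho>a_i$ it is at most $P^{-a_i}B(a_i,\rho-a_i)\leq P^{-a_i}/(\rho-a_i)$, since $a_i\geq1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
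We begin with the lower bound. Let $jL\leq R\leq(j+1)L$ with $0\leq j<q$. Put $a=a_{j+1}$, $x=\dist(R,L\ZZ)$ and $\theta=1/(1+x)$. We will take $\rho=a\pm\theta$. This lies in $[0,m+n]$ and is at distance at least $1$ from each $a_i\neq a$. Note that $\sum_{i>j}a_i=d(j)$ and $\theta x\leq1$.

If $R=jL+x$, take $\rho=a+\theta$. Lemma~\ref{moments} gives
\[
\mathcal E(\rho)-\rho R\geq d(j)L-\rho x-\log(2+x)-C.
\]
If $R=(j+1)L-x$, take $\rho=a-\theta$. The lemma gives
\[
\mathcal E(\rho)-\rho R\geq d(j+1)L+\rho x-\log(2+x)-C.
\]
In both cases the right-hand side is at least $F(R)-C$. Proposition~\ref{achieve} now shows that $E^-(R)\geq F(R)-C$.

For the upper bound, fix $0\leq j<q$ and an integer $0\leq u\leq L$. Define
\[
v_i=\begin{cases}-2(j+1-i),&i\leq j,\\ u,&i=j+1,\\ L+2(i-j-1),&i\geq j+2,\end{cases}
\]
and let $B_{j,u}$ be the set of matrices with $e^{-v_i-1}<\lambda_i\leq e^{-v_i}$ for all $i$. For fixed $j$ these sets are disjoint. Since $v_{i+1}\geq v_i+2$, the lower bound for \eqref{wishart} applies, and
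\[
\PP\{H_1\in B_{j,u}\}\geq c\,e^{-d(j+1)L-a_{j+1}u}.
\]
On $B_{j,u}$ we have $I_P\leq(j+1)L-u+c_2$ for a constant $c_2$.

Put $R'=R-c_1-c_2-1$. If $R'<0$, the claim follows from \eqref{zero} and the Lipschitz property of $F$. Otherwise write $R'=(j+1)L-v$ with $0\leq j<q$ and $0\leq v\leq L$. For $u\in\mathcal U_k(v)$ consider the event that $H_i\in B_{j,u_i}$ for all $i$. These events are disjoint, and each of them implies $\frac1k\sum_iI_P(H_i)\leq R-c_1$. By Corollary~\ref{outage} and Lemma~\ref{profiles},
\begin{align*}
E^+(R)&\leq d(j+1)L+a_{j+1}v\\
&\qquad-\log\bigl(1+\min(v,L-v)\bigr)+C\\
&=F(R')+C .
\end{align*}
Since $F(R')\leq F(R)+C$, the proof is complete.
\end{IEEEproof}

\subsection{Fast fading}
When $T<m$ the outage exponent is out of reach at low rates, as \eqref{zero} shows. The next theorem covers $T=1$ for all numbers of antennas.

\begin{theorem}\label{fast}
Let $P\geq e$ and $0<R\leq qL$.
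\begin{enumerate}[(a)]
\item If $T=1$ and $m\leq n$, then $E^\pm(R)$ equals
\[
n(L-R/m)-\log\bigl(1+\min(R,mL-R)\bigr)+O(1).
\]
\item If $T\leq m-n$, then $E^\pm(R)=T(nL-R)+O(1)$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:fast}. Part (b) needs only random coding and a version of the straight-line argument of \cite{SGB}. In part (a) the codes come from rings of integers, and the converse collects disjoint families of fading events.

\subsection{Comparison with the expurgated bound}
Let $T=1$. The Bhattacharyya coefficient of two input sequences $x,x'\in(\C^m)^\ell$ is
\[
Z(x,x')=\prod_{i=1}^\ell\bigl(1+\tfrac14\norm{x_i-x_i'}^2\bigr)^{-n}.
\]
Let $X$ and $X'$ be independent with a common law satisfying $\EE\norm{X}^2\leq\ell P$, and let $g$ be a real function with $\EE[g(X)]=0$. Put
\[
E_x(\rho)=-\frac\rho\ell\log\EE\bigl[e^{g(X)+g(X')}Z(X,X')^{1/\rho}\bigr].
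\]

\begin{definition}
Let $E_{ex}(R)$ be the supremum of $E_x(\rho)-\rho R$ over all $\rho\geq1$, all $\ell\geq1$, all such laws and all such $g$.
\end{definition}

Gallager's bound for a power constraint \cite[Ch.~7]{Gal} is the case $\ell=1$, with $g(x)$ a multiple of $\norm{x}^2-\EE\norm{X}^2$.

\begin{theorem}\label{expurg}
If $T=1$, $m\leq n$ and $0<R\leq mL/2$, then
\[
E_{ex}(R)\leq n(L-R/m)-\frac nm\log(1+R)+C.
\]
\end{theorem}

The proof is given in Appendix~\ref{app:ex}. The random coding exponent $E_r$ vanishes above capacity and has slope at least $-1$. The capacity is at most $m\log(1+nP)$, so $E_r(R)\leq mL-R+C$. For $m<n$ and $R\leq mL/2$ this is within the bound of Theorem~\ref{expurg}. Comparing with Theorem~\ref{fast}(a), we obtain the following.

\begin{corollary}
If $T=1$, $m<n$ and $0<R\leq mL/2$, then
\[
E^-(R)-\max\{E_{ex}(R),E_r(R)\}\geq\Bigl(\frac nm-1\Bigr)\log(1+R)-C.
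\]
In particular, for large $P$ the expurgated bound is not tight for the Rayleigh channel with one transmit and two receive antennas.
\end{corollary}

\begin{remark}
The source of the gain can be seen in the union bound. The set of differences with a given product distance has many shapes, and they contribute a factor of about $R^k$. Expurgation pays for this factor with a smaller minimum distance, and that loss is multiplied by $n/m$ in the exponent. In the number field code the minimum distance is guaranteed by the norm, so the factor is paid only once.
\end{remark}

\appendices

\section{Proof of Theorem \ref{fast}}\label{app:fast}

\subsection{Random coding}
Draw the entries of the codewords independently as complex Gaussians of variance $P/(2m)$. For $0\leq\sigma\leq1$, Gallager's bound \cite{Gal,Tel} on the mean error probability is
\[
(M-1)^\sigma\Bigl(\EE\det\Bigl(I+\frac{P\,H_1^\dagger H_1}{2m(1+\sigma)}\Bigr)^{-\sigma T}\Bigr)^k .
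\]
The power constraint holds with probability at least $1/2$. Conditioning each codeword on it multiplies the bound by at most $2^{1+\sigma}$. With $\rho=\sigma T$ we obtain
\begin{equation}\label{rc}
E^-(R)\geq\mathcal E(\rho)-\rho R-C,\qquad0\leq\rho\leq T.
\end{equation}

If $T\leq m-n$, every $a_i$ is at least $T+1$. Lemma~\ref{moments} with $\rho=T$ then gives the lower bound in (b).

If $T=1$ and $m=n$, put $x=nL-R$ and $\rho=1-1/(1+x)$. The same lemma gives $E^-(R)\geq x-\log(1+x)-C$. This is the lower bound in (a) when $m=n$ and $R\geq mL/2$.

\subsection{The number field code}
Let $T=1$ and $m\leq n$, and put $v=L-R/m$. Apply Proposition~\ref{codes} with $t=1$ and $\eta=\gamma_1e^{-R/m}$, and multiply the set by $\sqrt{P/m}$. We obtain $S\subset\C^k$ in which distinct points satisfy
\[
\prod_i\abs{y_i-y_i'}^2\geq\xi^k,\qquad\xi=(\gamma_1/m)e^{v}.
\]
Let each antenna send an arbitrary element of $S$. This is a code of rate $R$, and its differences satisfy $\norm{\Delta_i}^2\leq4P$.

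Fix $y\in S$ and positive numbers $b_i$ with geometric mean $b$. We count the $y'\in S$ with $\abs{y_i'-y_i}^2\leq b_i$ for all $i$. If $b<\xi$, only $y'=y$ occurs. If $b\geq\xi$, divide the $i$-th coordinate by $\sqrt{b_i}$. Any two of the points then differ by at least $\sqrt{\xi/b}$ in some coordinate. Comparing the volumes of polydiscs bounds their number by
\[
\bigl(1+2\sqrt{b/\xi}\bigr)^{2k}\leq(9b/\xi)^k .
\]

Fix the transmitted codeword. For any other codeword let $u_i$ be the least nonnegative integer with $\norm{\Delta_i}^2\leq4e^{u_i}$, and let $\bar u$ be the mean of the $u_i$. Then $u_i\leq L+1$. The count above, with $b_i=4e^{u_i}$, shows that $\bar u\geq v-C$. It also shows that at most $e^{k(m(\bar u-v)+C)}$ codewords have a given vector $u$. Each has pairwise error probability at most
\[
\prod_i\bigl(1+\tfrac14\norm{\Delta_i}^2\bigr)^{-n}\leq e^{-kn(\bar u-1)}.
\]
The union bound gives $P_e\leq e^{k(C-nv)}\Sigma$, where
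\[
\Sigma=\sum_{u:\ \bar u\geq v-C}e^{-k(n-m)(\bar u-v)} .
\]
We estimate $\Sigma$ in two ways, using $1/(1-e^{-\theta})\leq1+1/\theta$. For $\theta=1/(1+L-v)$,
\[
\Sigma\leq e^{Ck}\Bigl(\sum_{0\leq u\leq L+1}e^{\theta(u-v)}\Bigr)^k\leq e^{Ck}(2+L-v)^k .
\]
If $n>m$, we may also take $\theta=1/(1+v)\leq n-m$, and get
\[
\Sigma\leq e^{Ck}\Bigl(\sum_{u\geq0}e^{-\theta(u-v)}\Bigr)^k\leq e^{Ck}(2+v)^k .
\]
Since $L-v=R/m$ and $v=(mL-R)/m$, these two estimates prove the lower bound in (a) in all remaining cases.

\subsection{Converse for part (a)}
For an integer $u\geq0$ let $D_u$ be the set of $n\times m$ matrices $A$ with
\[
\tfrac23e^{-u}\leq\det(A^\dagger A)\leq\tfrac32e^{-u}.
\]
These sets are disjoint because $9/4<e$. We claim that every $\delta\in\C^m$ with $\norm{\delta}^2\leq8me^u$ satisfies
\begin{equation}\label{event}
\PP\bigl\{H_1\in D_u,\ \norm{H_1\delta}^2\leq16m\bigr\}\geq c\,e^{-nu}.
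\end{equation}
By unitary invariance we may assume that $\delta$ is a multiple of the first basis vector. Write $H_1=[h\ \ H']$. With probability at least $c$ we have $1\leq\det(H'^\dagger H')\leq3/2$; for $m=1$ this determinant is $1$.

Given such an $H'$, split $h=h_\parallel+h_\perp$ along its column space. The orthogonal complement has dimension $n-m+1\geq1$. The conditions
\[
\norm{h_\parallel}^2\leq e^{-u},\qquad\tfrac23e^{-u}\leq\norm{h_\perp}^2\leq e^{-u}
\]
define a subset of $\C^n$ of volume $c\,e^{-nu}$, on which the Gaussian density is bounded below. They imply the event in \eqref{event}, since $\det(H_1^\dagger H_1)=\norm{h_\perp}^2\det(H'^\dagger H')$. This proves the claim.

Now put $v=L-(R-c_1)/m+2$, which is positive. If $v>L$, then $R\leq C$ and \eqref{zero} suffices. Otherwise take $u\in\mathcal U_k(v)$ and $A_i=e^{-u_i/2}I$. Then
\[
\frac1k\sum_iI_P(A_i)\leq m(L-\lfloor v\rfloor+1)\leq R-c_1 .
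\]
Lemma~\ref{pairs}(a) provides a pairing, depending on $u$ but not on $H$, with $\norm{\Delta_i}^2\leq8me^{u_i}$. By Lemma~\ref{pairs}(b) and \eqref{event},
\[
\EE\bigl[P_e(H)\,\mathbf 1\{H_i\in D_{u_i}\text{ for all }i\}\bigr]\geq\tfrac18c^ke^{-knv}.
\]
The events for different $u$ are disjoint. Summing over $\mathcal U_k(v)$ and using Lemma~\ref{profiles}, we find
\[
E^+(R)\leq nv-\log\bigl(1+\min(v,L-v)\bigr)+C.
\]
As $v=L-R/m+O(1)$, this is the upper bound in (a).

\subsection{Converse for part (b)}
By \eqref{zero} we may assume $R\geq c_1$. Put
\[
\theta=\frac{R-c_1}{n(L+1)}<1,\qquad\kappa=\lfloor\theta k\rfloor .
\]
With probability at least $c^k$ we have $\norm{H_i}\leq1$ for all $i\leq\kappa$. Fix such $H_1,\dots,H_\kappa$. Each of them has $I_P(H_i)\leq n(L+1)$. Hence Lemma~\ref{pairs}(a) applies with $A_i=H_i$ for $i\leq\kappa$ and $A_i=0$ for $i>\kappa$.

The resulting pairing does not depend on the remaining $H_i$. Let $f=1-\kappa/k$. As in \eqref{gauss}, averaging over those matrices gives
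\[
\EE\Bigl[\prod_{i>\kappa}e^{-\norm{H_i\Delta_i}^2/2}\Bigr]\geq(1+2P/f)^{-nTfk}.
\]
We have $f\log(1+2P/f)\leq fL+2$. Lemma~\ref{pairs}(b) therefore yields
\[
E^+(R)\leq nT(1-\theta)L+C\leq T(nL-R)+C,
\]
where the last step uses $R\leq nL$. \hfill\IEEEQED

\section{Proof of Theorem \ref{expurg}}\label{app:ex}
Fix $\ell$, the input law and $g$, and put
\[
v=L-\frac{R+\log(1+R)}{m}.
\]
We must show that $E_x(\rho)-\rho R\leq nv+C$ for all $\rho\geq1$. Since $R\leq mL/2$, we have $0\leq v\leq L$. Moreover $L-v\geq R/m$ and $v\geq L/4-C$, so
\begin{equation}\label{width}
1+\min(v,L-v)\geq c\,(1+R).
\end{equation}

Suppose first that $\rho\geq2n/m$. Two applications of Jensen's inequality give
\[
E_x(\rho)\leq-\tfrac1\ell\,\EE[\log Z(X,X')]\leq n\log(1+P).
\]
Also $\rho R\geq\frac nm(R+\log(1+R))$. The claim follows in this case.

Now suppose that $1\leq\rho\leq2n/m$, so that $s=n/\rho$ lies in $[m/2,n]$. Summing a geometric series shows that, for every $\delta\in\C^m$,
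\[
\bigl(1+\tfrac14\norm{\delta}^2\bigr)^{-s}\geq c\sum_{u=0}^{\lfloor L\rfloor}e^{-su}\,\mathbf 1\{\norm{\delta}^2\leq8me^u\}.
\]
For $u\in\{0,\dots,\lfloor L\rfloor\}^\ell$ let $z_u$ be the map of Lemma~\ref{round} with $k=\ell$ and $A_i=e^{-u_i/2}I$. By part (a) of that lemma,
\begin{equation}\label{layer}
Z(x,x')^{1/\rho}\geq c^\ell\sum_ue^{-s\sum_iu_i}\,\mathbf 1\{z_u(x)=z_u(x')\}.
\end{equation}

Let $p$ be the distribution of $z_u(X)$ and $\mathcal H_u$ its entropy. Gibbs' inequality and parts (b) and (c) of Lemma~\ref{round} give
\[
\mathcal H_u\leq\frac{\EE\norm{X}^2}{P}+\log\sum_z\phi(z)\leq C\ell+m\sum_i(L-u_i).
\]
Jensen's inequality and $\EE[g(X)]=0$ give
\begin{align*}
&\EE\bigl[e^{g(X)+g(X')}\,\mathbf 1\{z_u(X)=z_u(X')\}\bigr]\\
&\quad\geq\sum_zp(z)\exp\bigl(\log p(z)+2\,\EE[g(X)\mid z]\bigr)\geq e^{-\mathcal H_u}.
\end{align*}
Insert these two estimates into \eqref{layer}. The sum over $u$ factors, and
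\[
-\frac{E_x(\rho)}{\rho}\geq\log\sum_{u=0}^{\lfloor L\rfloor}e^{-su-m(L-u)}-C.
\]
Let $u_0$ and $w$ be associated with $v$ as in Lemma~\ref{profiles}, and keep only the terms with $\abs{u-u_0}\leq w$. By the arithmetic-geometric mean inequality their sum is at least $(2w+1)e^{-su_0-m(L-u_0)}$. Hence
\[
E_x(\rho)-\rho R\leq nu_0+\rho\bigl(m(L-u_0)-R-\log(2w+1)+C\bigr).
\]
Here $m(L-u_0)-R\leq\log(1+R)+m$. By Lemma~\ref{profiles} and \eqref{width}, $2w+1\geq c\,(1+R)$. Since $\rho\leq2n/m$ and $u_0\leq v$, the right-hand side is at most $nv+C$. \hfill\IEEEQED

\end{document}
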